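\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introsmall}{Theorem~\ref{thm:small}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introone}{Theorem~\ref{thm:degree-one}}
\newtheorem*{intropsh}{Theorem~\ref{thm:presheaf}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\iSet}{\mathtt{Set}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\iExt}{\mathtt{Ext}}
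\newcommand{\eExt}{\mathrm{Ext}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Tr}[1]{\lVert #1\rVert_0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{When Ext in Homotopy Type Theory is sheaf Ext}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Flaten defined Yoneda Ext groups in homotopy type theory (HoTT). They proved that $\Ext^1$ is essentially small, and that $\Ext^n$ interprets to sheaf Ext in any $\infty$-topos all of whose objects are covered by sets. We determine what happens in an arbitrary $\infty$-topos. The interpretation of $\Ext^n$ is small for every $n$. It is computed by injective resolutions, uniformly in the first variable, if and only if one particular object, the universe of sets, is covered by a set. The same condition is equivalent to the stability of internal injectivity under base change. Its necessity comes from a construction in HoTT which uses an injective abelian group to put a rigid structure on every set.

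Agreement with sheaf Ext is a strictly weaker property, and we give necessary and sufficient conditions for it in every range of degrees. In degree one, the condition concerns families of sets with abelian monodromy. For presheaves on an $\infty$-category, agreement up to degree $n$ in all slices is equivalent to the $n$-acyclicity of certain isotropy groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ext groups are usually computed from resolutions, and the usual constructions of resolutions rely on the axiom of choice. In~\cite{CF}, Christensen and Flaten avoid this difficulty in homotopy type theory (HoTT) by following Yoneda: their group $\Ext^n_R(B,A)$ is a quotient of a type of exact sequences of length $n$. This type is large, but they show that $\Ext^1_R(B,A)$ is essentially small~\cite[Section~2.2]{CF}.

Interpreting the definition in an $\infty$-topos $\X$ gives an abelian group object $\iExt^n_R(B,A)$, which one would like to identify. The comparison theorem of~\cite[Section~3.3]{CF} does so when \emph{sets cover} in $\X$, that is, when every object receives an effective epimorphism from a $0$-truncated one. It says that in every slice of such an $\X$, the object $\iExt^n_R(B,A)$ is Grothendieck's sheaf Ext $\sExt^n_R(B,A)$. The proof extends results of Harting~\cite{Har83} and Blechschmidt~\cite{Ble18} to show that internal injectivity is stable under base change, so that injective resolutions compute $\iExt^n_R$.

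In this paper we replace the hypothesis that sets cover by conditions which are both necessary and sufficient. We start with a description of $\iExt^n_R$ that needs no covering hypothesis. A subscript $V$ denotes pullback to $V$, and ``small'' refers to a universe which is large enough to contain a presentation of $\X$.

\begin{introsmall}
Let $R$ be a small ring over an object $U$ of $\X$, and let $A$ and $B$ be small $R$-modules. For every $n$, the object $\iExt^n_R(B,A)$ is the sheafification of $V\mapsto \eExt^n_{R_V}(B_V,A_V)$ on $\X/U$. It is small, and it does not depend on the universe.
\end{introsmall}

This extends the smallness theorem of~\cite{CF} to all degrees in these models. It is a semantic statement, and we do not claim that it can be proved inside HoTT.

Next we find the exact scope of the method of injective resolutions. Write $\iSet$ for the interpretation of the type of small sets. A $0$-truncated map $T\to V$ is \emph{locally set-based} if, after passing to a cover of $V$, it is a pullback of a map between $0$-truncated objects.

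\begin{intromain}
The following are equivalent for an $\infty$-topos $\X$.
\begin{enumerate}[(i)]
\item The object $\iSet$ is covered by a set.
\item Every $0$-truncated map is locally set-based.
\item Internal injectivity of modules is preserved by pullback along every map of $\X$.
\item For every map $V\to U$, ring $R$ over $U$, injective resolution $A\to I^\bullet$ of $R$-modules and $R_V$-module $B$, there are isomorphisms $\iExt^n_{R_V}(B,A_V)\cong H^n\sHom_{R_V}(B,I^\bullet_V)$ for all $n$.
\item Every small abelian group in $\X$ embeds in one which is injective in the sense of HoTT.
\end{enumerate}
\end{intromain}

Taking $V=U$ in (iv) gives the comparison theorem of~\cite{CF}, now assuming only that the single $1$-truncated object $\iSet$ is covered by a set. This applies to $\infty$-toposes which are not slices of any $\infty$-topos in which sets cover (Example~\ref{exa:two}). The theorem also says exactly when injectivity in HoTT agrees with internal injectivity, which is part of the third open question of~\cite{CF}. The implication from (v) to (i) is proved inside HoTT (Theorem~\ref{thm:rigid}).

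In (iv), the module $B$ may depend on more parameters than $A$. If we only ask that $\iExt$ agree with sheaf Ext, we obtain a weaker condition. We show in Theorem~\ref{thm:base-change} that the two agree up to degree $n$ in all slices if and only if higher direct images along $0$-truncated maps commute with base change up to degree $n$. In two cases we make the criterion explicit. The first is degree one, in an arbitrary $\infty$-topos.

\begin{introone}
Ext is sheaf Ext in degree one over every $0$-truncated object of $\X$ if and only if every $0$-truncated map with abelian monodromy is locally set-based.
\end{introone}

The second case is that of presheaves on an $\infty$-category $\C$, in all degrees. The \emph{isotropy groups} of $\C$ (Definition~\ref{dfn:isotropy}) are certain subgroups of the groups
\[ G_f=\coker\big(\pi_1(\Map(e,e),\mathrm{id})\to\pi_1(\Map(e,c),f)\big),\qquad f:e\to c. \]
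A group $N$ is \emph{$n$-acyclic} if $H_i(N;\Z)=0$ for $1\le i\le n$.

\begin{intropsh}
Let $n\geq 1$. Ext is sheaf Ext in degrees $\le n$ over every object of $\Psh(\C)$ if and only if every isotropy group of $\C$ is $n$-acyclic.
\end{intropsh}

By contrast, the conditions of Theorem~\ref{thm:main} hold in $\Psh(\C)$ if and only if all of these groups are trivial. An acyclic simple group therefore separates the two properties. As another application, for a compact Lie group $G$, the comparison theorem holds in $G$-spaces if and only if $G$ is finite. When $G$ is infinite, the statement that every abelian group embeds in an injective one fails in this model (Example~\ref{exa:lie}).

\subsection*{Open questions}
Two matters are left unresolved here.
\begin{enumerate}
\item For $n\ge2$ and a general $\infty$-topos, our criterion is cohomological. Can it be expressed in terms of monodromy, as it is in Theorems~\ref{thm:degree-one} and~\ref{thm:presheaf}?
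\item Is there an analogue of Theorem~\ref{thm:main} for projectivity? W\"arn~\cite{War24} showed that internal projectivity can fail to be stable under base change already in a $1$-topos.
\end{enumerate}

\subsection*{Notation and conventions}
We use the type theory of~\cite{CF}, with the notation of~\cite{HoTT}. The type of sets in a fixed univalent universe is $\Set$. Groups, rings and modules are $0$-truncated, and $R[P]$ is the free $R$-module on $P$. We keep the fonts of~\cite{CF}: $\Ext$ is the type, $\iExt$ is its interpretation, $\sExt$ is sheaf Ext, and $\eExt$ is the ordinary Ext group of an abelian category.

\section{Families of sets in HoTT}\label{sec:hott}

This section takes place in HoTT. Its goal is to show that the vanishing of certain Ext groups forces the type of sets to be covered by a set.

\subsection{Torsors and extensions}
We need two facts about coproducts of modules indexed by a set, which need not have decidable equality. The coproduct functor is exact, and each coprojection is a monomorphism. In a topos these go back to Harting~\cite{Har82}. Exactness is proved in HoTT in~\cite[Theorem~3.3.10]{Fla23}, and the second fact is immediate from the description of equality in a coproduct in~\cite[Lemma~9]{War24}.

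For an abelian group $I$, an \textbf{$I$-torsor} is a merely inhabited set with a free and transitive action of $I$. The use of families of torsors to measure failures of choice is due to Blass~\cite{Bla83}.

\begin{lem}\label{lem:torsor}
Let $(L_p)_{p:P}$ be a family of $I$-torsors indexed by a set. There is a short exact sequence $0\to I\to E\to\Z[P]\to0$, any splitting of which yields an element of $\prod_{p:P}L_p$.
\end{lem}

\begin{proof}
Let $E_p$ be the group of pairs $(k,\phi)$, where $k:\Z$ and $\phi:L_p\to I$ satisfies $\phi(l+a)=\phi(l)+ka$ for all $l$ and $a$. The projection $E_p\to\Z$ is surjective, since $L_p$ is merely isomorphic to $I$. Its kernel consists of the constant functions, and so is $I$. Take the coproduct over $P$ of the short exact sequences $I\to E_p\to\Z$, and push out along the codiagonal $\nabla:\bigoplus_P I\to I$. This defines $E$.

A splitting of $E$ gives an extension of $\nabla$ to $\bigoplus_pE_p$, and hence a retraction $r_p:E_p\to I$ for every $p$. The kernel of $r_p$ contains a unique element of the form $(1,\phi_p)$. The map $\phi_p:L_p\to I$ is equivariant, hence a bijection, and $p\mapsto\phi_p^{-1}(0)$ is the required element.
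\end{proof}

\subsection{Covering the type of sets}
To cover $\Set$ by a set, it suffices to find a kind of structure which every set merely admits and which has no automorphisms. With the axiom of choice one can use well-orderings. The existence of rigid binary relations was studied as a weak choice principle in~\cite{HP12}. Our structure is built from an abelian group $I$.

\begin{dfn}
Let $T$ be a set. A triple $(g,t,a):\Aut(T)\times T\times I$ is \textbf{admissible} if $g^kt=t$ implies $ka=0$, for all $k:\Z$. A \textbf{rigidification} of $T$ is a function $s$ from admissible triples to $I$ such that
\begin{equation}\label{eq:rig}
s(g,gt,a)=s(g,t,a)+a .
\end{equation}
We write $\Rig_I(T)$ for the set of rigidifications.
\end{dfn}

The equation makes sense because $g^k$ fixes $t$ if and only if it fixes $gt$.

\begin{thm}\label{thm:rigid}
Let $I$ be an abelian group such that
\begin{enumerate}[(i)]
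\item every subgroup of $\Z$ is merely the annihilator of an element of $I$, and
\item $\Ext^1_\Z(\Z[P],I)=0$ for every $P:\Set$.\footnote{Such groups need not vanish; see Example~\ref{exa:two}. In particular, we do not use the assertion in~\cite[Section~2.1]{CF} that $\Ext^1$ takes all set-indexed coproducts to products.}
\end{enumerate}
Then $\sum_{T:\Set}\Rig_I(T)$ is a set, and its projection to $\Set$ is surjective.
\end{thm}

\begin{proof}
For the first claim, we show that every loop space is contractible. By univalence, a loop at $(T,s)$ is an automorphism $h$ of $T$ with the property that
\[ s(hgh^{-1},ht,a)=s(g,t,a) \]
for all admissible $(g,t,a)$. Let $t:T$. Our goal $ht=t$ is a proposition, so by (i) we may choose $a:I$ whose annihilator is $\{k\mid h^kt=t\}$. The triple $(h,t,a)$ is admissible. Taking $g=h$ above gives $s(h,ht,a)=s(h,t,a)$, and so $a=0$ by~\eqref{eq:rig}. Therefore $1$ annihilates $a$, which means that $ht=t$. Thus $h$ is the identity.

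For the second claim, fix $T:\Set$. Let $P$ be the set of orbits of the permutation $(g,t,a)\mapsto(g,gt,a)$ of the admissible triples. For $p:P$, let $L_p$ be the set of functions from the orbit $p$ to $I$ which satisfy~\eqref{eq:rig}. If $(g,t,a)$ lies in $p$, then the formula $(g,g^kt,a)\mapsto ka$ is well defined by admissibility, and gives an element of $L_p$. Two elements of $L_p$ differ by a unique constant. So $L_p$ is an $I$-torsor. By (ii), the sequence of Lemma~\ref{lem:torsor} merely splits. Hence $\prod_pL_p\simeq\Rig_I(T)$ is merely inhabited.
\end{proof}

\subsection{Monodromy}
Let $T$ be a family of sets over an arbitrary type $V$.

\begin{dfn}
The \textbf{monodromy group} of $T$ at $v:V$ is the image of the transport map $(v=v)\to\Aut(T_v)$. We say that $T$ has \textbf{trivial} (resp.\ \textbf{abelian}) \textbf{monodromy} if all of these groups are trivial (resp.\ abelian). The family $T$ is \textbf{set-based} if it is pulled back from a family of sets indexed by a set.
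\end{dfn}

\begin{lem}\label{lem:monodromy}
Let $S=\Tr{\sum_vT_v}$, and write $S_u$ for the fibre of $S\to\Tr V$ over $u$.
\begin{enumerate}[(i)]
\item The natural map $T_v\to S_{|v|}$ is surjective, and its fibres are the orbits of the monodromy group.
\item $T$ is set-based if and only if it has trivial monodromy. In this case it is pulled back from $\Tr V$.
\item Pullback from families of sets over $\Tr V$ to families of sets over $V$ is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $S_{|v|}$ is merely represented by a pair $(v',t')$ for which there is a path $v'=v$. Transporting $t'$ along this path proves surjectivity. Elements $t,t':T_v$ have the same image if and only if $(v,t)$ and $(v,t')$ are merely equal, that is, if and only if some loop at $v$ transports $t$ to $t'$. This proves (i).

If the monodromy is trivial, then (i) gives $T_v\simeq S_{|v|}$ for all $v$. Conversely, a map from $V$ to a set sends every loop to reflexivity, so a set-based family has trivial monodromy. Statement (iii) is the induction principle of $\Tr V$, applied to a family of function sets.
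\end{proof}

It follows that subfamilies, quotients and coproducts of set-based families are set-based. By (iii), algebraic structures on set-based families descend to $\Tr V$, as do homomorphisms between them.

\section{Ext in an arbitrary \texorpdfstring{$\infty$}{infinity}-topos}

We now fix a Grothendieck $\infty$-topos $\X$. In Section~\ref{ssec:small} we describe the interpretation of the Ext groups. Section~\ref{ssec:inj} treats injective resolutions, and Section~\ref{ssec:compare} treats the comparison with sheaf Ext. In Sections~\ref{ssec:psh} and~\ref{ssec:examples} we specialize to presheaves.

\subsection*{Notation and conventions}
A \textbf{cover} is an effective epimorphism. A \textbf{set over $U$} is a $0$-truncated object of $\X/U$, and these form a $1$-topos $\E_U$. A \textbf{set} is a set over $1$. Rings and modules over $U$ are ring and module objects of $\E_U$. For any map $V\to U$, the pullback functor $M\mapsto M_V$ preserves limits, colimits and internal homs.

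A module $I$ over $U$ is \textbf{injective} if it is an injective object of the category of modules, and \textbf{internally injective} if $\sHom(-,I)$ takes monomorphisms to epimorphisms. Sheaf Ext $\sExt^n_R(B,-)$ is the $n$-th right derived functor of $\sHom_R(B,-)$. We use the following known facts, in which $p:S\to U$ is a set over $U$.
\begin{enumerate}
\item[(F1)] Pullback along $p$ has an exact left adjoint $\bigoplus_p$ whose unit is a monomorphism. Hence pullback along $p$ preserves injective modules, and every abelian group over $S$ embeds in $J_S$ for some injective abelian group $J$ over $U$.
\item[(F2)] Injective modules are internally injective~\cite[Theorem~3.8]{Ble18}. A module which becomes internally injective on a cover is internally injective~\cite[Section~3.3]{CF}.
\item[(F3)] We have $\sExt^i_R(R[S],M)\cong \mathrm{R}^ip_*(M_S)$, where $p_*:\E_S\to\E_U$ is the direct image. The right-hand side may be computed on underlying abelian groups~\cite[Expos\'e~V]{SGA4}.
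\end{enumerate}

\subsection*{Foundations}
As in~\cite{CF}, HoTT is interpreted in $\X$ by means of~\cite{Shu19}, with the universe classifying relatively $\kappa$-compact maps for an inaccessible cardinal $\kappa$. We call such maps, and $\kappa$-compact objects, \textbf{small}. We take $\kappa$ larger than the size of a presentation of $\X$, which has the following standard consequences.
\begin{enumerate}
\item[(S1)] Small objects are closed under finite limits, subobjects, dependent products, truncations and $\kappa$-small colimits. The subobject classifier is small, and mapping spaces between small objects are $\kappa$-small. A set over a small object is small if it is covered by a small object.
\item[(S2)] There is a family of fewer than $\kappa$ small objects, the \emph{generators}, such that every object is covered by a coproduct of generators. The same holds in $\X/U$ and in $\E_U$ when $U$ is small.
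\item[(S3)] If $U$ is small and $R$ is a small ring over $U$, then every small $R$-module embeds in a small injective $R$-module.
\end{enumerate}
Unlike~\cite{CF}, we do not assume that modules are small unless we say so. A small module is \textbf{HoTT-injective} if it satisfies the interpretation of injectivity. By~\cite[Section~2.5]{CF}, this holds for $I$ over $U$ if and only if $\iExt^1(B,I_V)=0$ for every $V\to U$ and every small module $B$ over $V$.

Lemmas~\ref{lem:torsor} and~\ref{lem:monodromy} do not mention a universe, and the facts about coproducts and truncations used in their proofs hold for objects of any size. We therefore apply them to arbitrary objects of $\X$.

\subsection{The interpretation of Ext and its smallness}\label{ssec:small}
The $\infty$-topos $\X/U$ is a left exact localization of presheaves on the small objects of $\X$ equipped with a map to $U$. Such a localization is a topological one followed by a cotopological one, and the latter does not affect truncated objects~\cite[Propositions~6.1.5.2 and~6.5.2.19]{HTT}. So $\E_U$ is the category of sheaves of sets on these small objects, where a family covers if its coproduct does. Sheafification will refer to this site.

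\begin{dfn}
Let $R$ be a ring over $U$, and let $A$ and $B$ be $R$-modules. We write $\mathrm{E}^n_R(B,A)$ for the sheafification of the presheaf
\[ F^n(V)=\eExt^n_{R_V}(B_V,A_V), \]
whose restriction maps are given by pulling back exact sequences.
\end{dfn}

Since sheafification is exact, $\mathrm{E}^*_R(B,-)$ is a $\delta$-functor, and $\mathrm{E}^0_R(B,-)=\sHom_R(B,-)$. The construction commutes with pullback along any map. Moreover, $\mathrm{E}^n_R(B,A)$ is zero if and only if every element of every $F^n(V)$ vanishes on a cover of $V$. Here it makes no difference whether $V$ is required to be small, by (S2).

\begin{thm}\label{thm:small}
Let $R$ be a small ring over $U$, and let $A$ and $B$ be small $R$-modules. For every $n$ there is a natural isomorphism $\iExt^n_R(B,A)\cong\mathrm{E}^n_R(B,A)$, compatible with connecting maps. This object is small over $U$, and is unchanged when $\kappa$ is enlarged.
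\end{thm}

\begin{proof}
The case $n=0$ is clear, so let $n\geq1$. Let $\mathtt{ES}^n$ be the interpretation of the type of exact sequences of length $n$ from $A$ to $B$. By~\cite[Section~3.1]{CF}, the interpreted types of modules and of short exact sequences classify small modules and short exact sequences of them. Since $\mathtt{ES}^n$ is an iterated dependent sum of these, a map $V\to\mathtt{ES}^n$ over $U$ is an exact sequence
\[ 0\to A_V\to E_1\to\cdots\to E_n\to B_V\to0 \]
of small $R_V$-modules. By~\cite[Section~2.4]{CF}, $\iExt^n_R(B,A)$ is the set-quotient of $\mathtt{ES}^n$ by the relation that there is a morphism of sequences which is the identity on $A$ and $B$. Thus the quotient map is a cover. Two sequences over $V$ have the same image if and only if they are joined by a finite zig-zag of such morphisms on each member of some covering family of $V$.

Now let $V$ be small. By (S3), $A_V$ has a resolution by small injective modules. It computes Yoneda Ext both in the category of small modules and in the category of all modules. Hence $F^n(V)$ is the set of sequences of small modules as above, modulo zig-zags of such sequences, and it has fewer than $\kappa$ elements. We obtain a natural map
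\[ F^n(V)\longrightarrow\Map_U\big(V,\iExt^n_R(B,A)\big). \]
It respects Baer sums and splicing, because these are given by the same constructions on both sides. By the first paragraph it is locally surjective and locally injective, so it exhibits $\iExt^n_R(B,A)$ as the sheafification of $F^n$.

Smallness over $U$ is tested after pullback to small objects, so we may assume that $U$ is small. Consider the triples consisting of a generator $V$, a homotopy class of maps $V\to U$ and an element of $F^n(V)$. There are fewer than $\kappa$ of these, and the coproduct of the corresponding objects $V$ covers $\mathrm{E}^n_R(B,A)$. So $\mathrm{E}^n_R(B,A)$ is small by (S1).

Finally, the groups $F^n(V)$ do not involve $\kappa$, and whether a map of presheaves is locally bijective can be tested on the generators. So enlarging $\kappa$ does not change the sheafification.
\end{proof}

From now on we write $\iExt^n_R(B,A)$ for $\mathrm{E}^n_R(B,A)$, whatever the size of $R$, $A$ and $B$. By the theorem, this is the interpretation of $\Ext^n_R(B,A)$ in any sufficiently large universe.

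Derived functors are universal, so the identity of $\sHom_R(B,-)$ extends uniquely to a morphism of $\delta$-functors
\[ \gamma^i:\sExt^i_R(B,-)\longrightarrow\iExt^i_R(B,-). \]

\begin{dfn}
We say that \textbf{Ext is sheaf Ext in degrees $\le n$ over $U$} if $\gamma^i$ is an isomorphism for all $i\le n$, all rings $R$ over $U$ and all $R$-modules $B$.
\end{dfn}

We will test this using the following standard lemma.

\begin{lem}\label{lem:shift}
Let $T\to T'$ be a morphism of cohomological $\delta$-functors on an abelian category with enough injectives. Suppose that it is invertible in degree $0$, and that $T^i$ vanishes on injectives for $i>0$. Then it is invertible in degrees $\le n$ if and only if $T'^i$ vanishes on injectives for $1\le i\le n$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, choose a short exact sequence $A\to I\to Q$ with $I$ injective. Then $T^1A\cong\coker(T^0I\to T^0Q)$ and $T^iA\cong T^{i-1}Q$ for $2\le i\le n$. The same holds for $T'$, and we conclude by induction on $i$.
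\end{proof}

\subsection{Injective resolutions}\label{ssec:inj}
A set $T$ over $V$ is \textbf{locally set-based} if $T_W$ is set-based for some cover $W\to V$.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item The object $\iSet$ is covered by a set.
\item Every set over every object of $\X$ is locally set-based.
\item For every map $V\to U$ and ring $R$ over $U$, pullback to $V$ preserves internal injectivity of $R$-modules.
\item For every map $V\to U$, ring $R$ over $U$, injective resolution $A\to I^\bullet$ of $R$-modules and $R_V$-module $B$, there are isomorphisms $\iExt^n_{R_V}(B,A_V)\cong H^n\sHom_{R_V}(B,I^\bullet_V)$ for all $n$.
\item Every small abelian group in $\X$ embeds in a HoTT-injective abelian group.
\end{enumerate}
\end{thm}

When these conditions hold, we say that \textbf{sets cover families} in $\X$. Condition (ii) passes to every slice $\X/U$, since a family pulled back from a set $S$ is also pulled back from $U\times S$, which is a set over $U$. The proof that (ii) implies (iv) refines the descent argument of~\cite[Section~3.3]{CF}.

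\begin{proof}
(i)$\Rightarrow$(ii). Let $S\to\iSet$ be a cover by a set. A small set over $V$ is classified by a map $V\to\iSet$, and it becomes set-based on the cover $V\times_{\iSet}S\to V$.

Now let $T$ be any set over $V$. The claim is local on $V$, so we may assume that $V$ is small. The coproduct of the generators of $\E_V$ is small, so it has trivial monodromy on some cover $W\to V$. Since $T$ is a quotient of a coproduct of generators, $T_W$ has trivial monodromy as well.

(ii)$\Rightarrow$(iii). Passing to $\X/U$, we may assume that $U=1$. First let $J$ be an injective $R$-module. To show that $J_V$ is internally injective, consider a monomorphism $m:B'\to B$ of $R_V$-modules, a map $W\to V$ and a homomorphism $\phi:B'_W\to J_W$. We must extend $\phi$ along $m$ on a cover of $W$. By (ii), we may assume that $B_W$ is set-based, and then so is $B'_W$. By Lemma~\ref{lem:monodromy}, these two modules and the homomorphisms $m_W$ and $\phi$ descend to the set $S=\Tr W$. The descended $m_W$ is a monomorphism, because $W\to S$ is a cover. Since $J_S$ is injective by (F1), an extension exists over $S$, and we pull it back to $W$.

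Now let $I$ be internally injective, and embed it in an injective module $J$. The map $\sHom(J,I)\to\sHom(I,I)$ is an epimorphism, so the embedding has a retraction on some cover $U'\to1$. Then $I_{V\times U'}$ is a retract of $J_{V\times U'}$, and is therefore internally injective. By (F2), so is $I_V$.

(iii)$\Rightarrow$(iv). Let $I$ be an injective $R$-module and let $n\ge1$. Consider a map $W\to V$ and an exact sequence
\[ 0\to I_W\to E_1\to\cdots\to E_n\to B_W\to0. \]
The module $I_W$ is internally injective by (F2) and (iii), so $I_W\to E_1$ splits on a cover of $W$. On that cover the class of the sequence is zero. Thus $\iExt^n_{R_V}(B,I_V)=0$. It follows that $I^\bullet_V$ is a resolution of $A_V$ by modules which are acyclic for the $\delta$-functor $\iExt^*_{R_V}(B,-)$, and (iv) follows by dimension shifting.

(iv)$\Rightarrow$(v). By (S3), a small abelian group embeds in a small injective one, say $I$. Applying (iv) to the resolution of $I$ by itself shows that $\iExt^1_\Z(B,I_V)=0$ for all $V$ and $B$. So $I$ is HoTT-injective.

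(v)$\Rightarrow$(i). The object of subgroups $H$ of $\Z$ is a small set, by (S1). Let $C=\bigoplus_H\Z/H$ be the internal coproduct indexed by this object, and embed $C$ in a HoTT-injective abelian group $I$. Since coprojections are monomorphisms, the image in $I$ of the generator of $\Z/H$ has annihilator $H$. So $I$ satisfies the interpretation of both hypotheses of Theorem~\ref{thm:rigid}, and the interpretation of its conclusion is (i).
\end{proof}

\begin{cor}\label{cor:comparison}
If sets cover families in $\X$, then Ext is sheaf Ext in all degrees over every object.
\end{cor}

\begin{proof}
By (iv), $\iExt^i_R(B,-)$ vanishes on injectives for $i>0$. Now apply Lemma~\ref{lem:shift}.
\end{proof}

\begin{cor}
HoTT-injectivity and internal injectivity agree for all small modules in $\X$ if and only if sets cover families.
\end{cor}

\begin{proof}
An embedding of a HoTT-injective module in a small injective module splits on a cover, so HoTT-injective modules are always internally injective, by (F2). Condition (iii) gives the converse. If the two notions agree, then (v) follows from (S3) and (F2).
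\end{proof}

Condition (v) asks for global embeddings. We can also say when the corresponding internal statement holds.

\begin{cor}\label{cor:enough}
The proposition ``every abelian group merely embeds in an injective abelian group'' holds in $\X$ if and only if sets cover families in $\X/U$ for some cover $U\to1$.
\end{cor}

\begin{proof}
Every cover of $1$ is refined by a small one: take the coproduct of those generators which map to it. If the proposition holds, then there is thus a small cover $U\to 1$ on which the group $C$ from the proof of Theorem~\ref{thm:main} embeds in a HoTT-injective group. That proof then gives (i) in $\X/U$.

Conversely, we may assume that $U$ is small, and it suffices to verify the proposition in $\X/U$. For this it is enough that, for every small $V$ mapping to $U$, each small abelian group over $V$ embeds in a HoTT-injective one. This is (v) for $\X/V$.
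\end{proof}

\subsection{Comparison with sheaf Ext}\label{ssec:compare}
The converse of Corollary~\ref{cor:comparison} is false, as we will see in Example~\ref{exa:two}. The exact condition resembles local acyclicity in \'etale cohomology~\cite[Expos\'e~XV]{SGA4}. The direct images below are derived in the $1$-toposes of sets over the given objects.

\begin{thm}\label{thm:base-change}
For $n\ge1$, the following are equivalent.
\begin{enumerate}[(i)]
\item Ext is sheaf Ext in degrees $\le n$ over every object of $\X$.
\item Let $p:S\to U$ be a $0$-truncated map, and let $p':S_V\to V$ be its pullback along any map $V\to U$. For every abelian group $A$ over $S$ and every $i\le n$, the base change map $(\mathrm{R}^ip_*A)_V\to \mathrm{R}^ip'_*(A_{S_V})$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). The base change map is a morphism of $\delta$-functors, and it is invertible in degree $0$ because dependent products commute with pullback. By Lemma~\ref{lem:shift}, it suffices to show that its codomain vanishes when $A$ is injective and $1\le i\le n$. By (F1), such an $A$ is a retract of $J_S$ for an injective abelian group $J$ over $U$. Using (F3), then (i) over $V$, and finally (i) over $U$, we find that
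\[ \mathrm{R}^ip'_*(J_{S_V})\cong\sExt^i_\Z(\Z[S]_V,J_V)\cong\iExt^i_\Z(\Z[S],J)_V=0 . \]

Assume (ii). Let $R$ be a ring over $U$, let $I$ be an injective $R$-module, and let $V\to U$ be any map. We claim that
\begin{equation}\label{eq:vanish}
\sExt^i_{R_V}(B_V,I_V)=0\qquad\text{for all $R$-modules $B$ and all }1\le i\le n .
\end{equation}
For $B=R[S]$, this follows from (F3) and (ii). In general, choose a short exact sequence $K\to R[S]\to B$. The map $\sHom(R[S],I)\to\sHom(K,I)$ is an epimorphism by (F2), and it remains one over $V$. The long exact sequence in the first variable now gives~\eqref{eq:vanish} for $i=1$. For $2\le i\le n$, it shows that $\sExt^i(B_V,I_V)$ is a quotient of $\sExt^{i-1}(K_V,I_V)$, and the claim follows by induction.

Sheaf Ext over $V$ is the sheafification on $\E_V$ of the ordinary Ext groups. So~\eqref{eq:vanish} implies that every element of $\eExt^i_{R_V}(B_V,I_V)$ vanishes on a cover of $V$. As $V$ was arbitrary, $\iExt^i_R(B,I)=0$ for $1\le i\le n$, and Lemma~\ref{lem:shift} gives (i).
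\end{proof}

In degree one, there is a criterion in the style of Theorem~\ref{thm:main}(ii).

\begin{thm}\label{thm:degree-one}
The following are equivalent.
\begin{enumerate}[(i)]
\item Ext is sheaf Ext in degrees $\le1$ over every set in $\X$.
\item For every object $V$, every set over $V$ with abelian monodromy is locally set-based.
\end{enumerate}
\end{thm}

To treat all slices, one applies the theorem to each $\X/U$.

\begin{proof}
Assume (ii). Let $U$ be a set, let $R$ be a ring over $U$, and let $B$ and $I$ be $R$-modules with $I$ injective. Consider an extension $I_V\to E\to B_V$ over some $V\to U$. A loop in $V$ acts on the fibre of $E$ by an automorphism which induces the identity on $I$ and on $B$, since these are pulled back from a set. Such automorphisms form a group isomorphic to a group of homomorphisms from $B$ to $I$, so $E$ has abelian monodromy. After covering $V$, we may therefore assume that $E$ is set-based. By Lemma~\ref{lem:monodromy}, the extension descends to $\Tr V$, where it splits by (F1). Thus $\iExt^1_R(B,I)=0$, and Lemma~\ref{lem:shift} gives (i).

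Assume (i), and let $T\to V$ have abelian monodromy. Put
\[ U=\Tr V,\qquad S=\Tr T,\qquad W=V\times_US . \]
The map $W\to S$ has connected fibres, so $\Tr W=S$. We reason internally. By Lemma~\ref{lem:monodromy}(i), the fibre $O(v,s)$ of $T\to W$ over $(v,s)$ is an orbit of the monodromy group at $v$. Let $M(v,s)$ be the image of this group in $\Aut(O(v,s))$. It is abelian, and it acts faithfully and transitively, so $O(v,s)$ is an $M(v,s)$-torsor. A loop at $(v,s)$ acts on $M(v,s)$ by conjugation with an element of $M(v,s)$, hence trivially. So $M$ descends to an abelian group over $S$.

By (F1), this group embeds in $I_S$ for some injective abelian group $I$ over $U$. Extending the structure group along the embedding gives a family $L$ of $I$-torsors indexed by $W$, together with a monomorphism $T\to L$ over $W$. Applying Lemma~\ref{lem:torsor} over $V$, we obtain an extension
\[ 0\to I_V\to E\to\Z[S]_V\to0, \]
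where $\Z[S]$ is the free abelian group over $U$ on $S\to U$. By (i) we have $\iExt^1_\Z(\Z[S],I)=0$, so this extension splits on a cover $V'\to V$. Over $V'$ the family $L$ has a section, so it is isomorphic to the pullback of the set $S\times_UI$ over $U$. Thus $T_{V'}$ is a subfamily of a set-based family, and is itself set-based.
\end{proof}

\subsection{Presheaves}\label{ssec:psh}
Let $\X=\Psh(\C)$ be the $\infty$-topos of presheaves on a $\kappa$-small $\infty$-category $\C$, with Yoneda embedding $y$. For a presheaf $V$, let $\el(V)$ be its $\infty$-category of elements and let $D(V)$ be the homotopy category of $\el(V)$. Then $\E_V$ is the category of presheaves of sets on $D(V)$. We write $D_c$ for $D(y(c))$, the homotopy category of $\C/c$.

A map $q:V\to U$ induces a right fibration $\el(V)\to\el(U)$. In particular, the induced functor $q:D(V)\to D(U)$ reflects isomorphisms.

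\begin{dfn}\label{dfn:isotropy}
For a map $q:V\to U$ and an object $x$ of $D(V)$, let
\[ N_q(x)=\ker\big(\Aut_{D(V)}(x)\to\Aut_{D(U)}(qx)\big). \]
The \textbf{isotropy groups} of $\C$ are the groups $N_q(x)$ for which $V$ is representable. For $f:e\to c$, regarded as an object of $D_c$, we write $G_f$ for the isotropy group associated to $y(c)\to1$.
\end{dfn}

If $F$ is the fibre of $\el(V)\to\el(U)$ containing $x$, then $N_q(x)$ is the image of $\pi_1(F,x)$ in $\Aut_{D(V)}(x)$. This follows from the long exact sequence of the induced fibration of maximal subgroupoids. The same sequence shows that
\[ G_f\cong\coker\big(\pi_1(\Map(e,e),\mathrm{id})\to\pi_1(\Map(e,c),f)\big). \]
Every isotropy group $N_q(f)$ is contained in $G_f$.

\begin{pro}\label{pro:psh-cover}
Sets cover families in $\Psh(\C)$ if and only if every $G_f$ is trivial.
\end{pro}

\begin{proof}
Pullbacks and truncations of presheaves are computed objectwise. So by Lemma~\ref{lem:monodromy}, a presheaf $T$ on $D_c$ is set-based over $y(c)$ if and only if $G_f$ acts trivially on $T(f)$ for all $f$. Every presheaf is covered by representables, so the condition is sufficient.

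Conversely, every cover of $y(c)$ has a section. So if sets cover families, then every set over $y(c)$ is set-based. Taking $T=D_c(-,f)$ shows that $G_f$ fixes $\mathrm{id}_f$, and is therefore trivial.
\end{proof}

The comparison with sheaf Ext requires two lemmas. The first says that stabilizers can be built from isotropy groups.

\begin{lem}\label{lem:stabilizer}
Let $q:y(c)\to U$ be a map and let $h:x\to z$ be a morphism of $D_c$. The group $\{g\in N_q(x)\mid hg=h\}$ is isomorphic to a quotient $N'/N''$, where $N'$ and $N''$ are isotropy groups of $\C$.
\end{lem}

\begin{proof}
The object $z$ is a map $\rho:y(d)\to y(c)$. Under the equivalence $(\C/c)/z\simeq\C/d$, a representative of $h$ becomes an object $\tilde x$ of $D_d$ with $\rho\tilde x=x$. The space of endomorphisms of $\tilde x$ is the fibre over $h$ of the map $h\circ(-):\Map_{\C/c}(x,x)\to\Map_{\C/c}(x,z)$. Since $\rho$ reflects isomorphisms, the image of $\Aut_{D_d}(\tilde x)$ in $\Aut_{D_c}(x)$ is $\{g\mid hg=h\}$. The preimage of $N_q(x)$ is $N'=N_{q\rho}(\tilde x)$, and the kernel is $N''=N_\rho(\tilde x)$.
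\end{proof}

Let $R$ be a ring over $U$. For an object $u$ of $D(U)$, let $I_u$ be the $R$-module representing the functor $M\mapsto\Hom_\Z(M(u),\Q/\Z)$. These modules are injective, and every injective module is a retract of a product of them. Below, a subscript $N_q(x)$ denotes coinvariants.

\begin{lem}\label{lem:formula}
Let $B$ be an $R$-module, let $q:y(c)\to U$ be a map, and let $P_\bullet\to B_{y(c)}$ be a projective resolution of modules over $y(c)$. The value of $\iExt^i_R(B,I_u)$ at $q$ is
\[ \prod_x\Hom_\Z\Big(H_i\big(P_\bullet(x)_{N_q(x)}\big),\,\Q/\Z\Big), \]
where $x$ runs over representatives of the components of the fibre $F$ of $\el(y(c))\to\el(U)$ over $u$.
\end{lem}

\begin{proof}
Every covering family of $y(c)$ has a member with a section, so sheafification does not change values on representables. The value in question is therefore the ordinary group $\eExt^i(B_{y(c)},(I_u)_{y(c)})$.

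On presheaves of abelian groups, pullback along $q$ has a left adjoint $q_!$. Since $\el(y(c))\to\el(U)$ is a right fibration, this Kan extension is computed fibrewise:
\[ (q_!M)(u)=\operatorname*{colim}_{x\in F}M(x)=\bigoplus_xM(x)_{N_q(x)} . \]
The formula shows that $q_!(R_{y(c)}\otimes M)\cong R\otimes q_!M$, so $q_!$ also gives the left adjoint on modules. Hence $\Hom(P_\bullet,(I_u)_{y(c)})\cong\Hom_\Z((q_!P_\bullet)(u),\Q/\Z)$, and we take cohomology.
\end{proof}

\begin{thm}\label{thm:presheaf}
Let $n\ge1$. Ext is sheaf Ext in degrees $\le n$ over every object of $\Psh(\C)$ if and only if every isotropy group of $\C$ is $n$-acyclic.
\end{thm}

\begin{proof}
In a category of presheaves of modules, ordinary Ext commutes with products in the second variable, and pullback preserves products. Since $\Q/\Z$ is a cogenerator, Lemmas~\ref{lem:shift} and~\ref{lem:formula} show that the first condition is equivalent to
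\begin{equation}\label{eq:coinv}
H_i\big(P_\bullet(x)_{N_q(x)}\big)=0\qquad(1\le i\le n)
\end{equation}
for all $U$, $R$, $B$, $q$ and $x$, where $P_\bullet$ is any projective resolution of $B_{y(c)}$. We write $N=N_q(x)$ and $u=qx$.

Suppose that all isotropy groups are $n$-acyclic. By the Hochschild--Serre spectral sequence, a quotient of an $n$-acyclic group by an $n$-acyclic normal subgroup is $n$-acyclic. So by Lemma~\ref{lem:stabilizer}, $N$ acts on each set $D_c(x,z)$ with $n$-acyclic stabilizers. Choose each $P_k$ to be a direct sum of free modules on representables $D_c(-,z)$. Then $P_k(x)$ is a direct sum of groups $R(u)\otimes\Z[D_c(x,z)]$, with $N$ acting trivially on $R(u)$. By Shapiro's lemma and the universal coefficient theorem, $H_j(N;P_k(x))=0$ for $1\le j\le n$. Since $P_\bullet(x)$ is a resolution of $B(u)$, it follows that
\[ H_i\big(P_\bullet(x)_N\big)\cong H_i(N;B(u))\qquad(i\le n). \]
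The group $N$ is $n$-acyclic and acts trivially on $B(u)$, so~\eqref{eq:coinv} holds.

Conversely, suppose that~\eqref{eq:coinv} always holds, and fix $q$ and $x$. Factor $q$ as a map $y(c)\to U'$ with connected fibres followed by a $0$-truncated map $U'\to U$. For a right fibration, the fibres of the induced maps on mapping spaces are path spaces in the fibres. So $D_c\to D(U')$ is full and $D(U')\to D(U)$ is faithful. Replacing $U$ by $U'$ therefore leaves $N$ unchanged, and we may assume that $q:D_c\to D(U)$ is full.

Take $R=\Z$, and let $B$ be the free abelian group on $D(U)(-,u)$. Then $B_{y(c)}=\Z[S]$, where $S(z)=D(U)(qz,u)$. Consider the bar resolution of this presheaf:
\[ S_k=\coprod_{z_0\to\cdots\to z_k,\ s\in S(z_k)}D_c(-,z_0). \]
The augmentation $S_\bullet\to S$ is an objectwise weak equivalence, so $P_\bullet=\Z[S_\bullet]$ is a projective resolution of $\Z[S]$. Let $Z_\bullet$ be the fibre of $S_\bullet(x)\to S(x)$ over $\mathrm{id}_u$. It is a contractible component of $S_\bullet(x)$, and it is preserved by $N$.

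We claim that $N$ acts freely on $Z_\bullet$. A simplex of $Z_\bullet$ includes a morphism $h:x\to z_0$ such that $qh$ has a left inverse, and $N$ acts by precomposition on $h$. By fullness, there is a morphism $r:z_0\to x$ with $q(rh)=\mathrm{id}_u$. Since $q$ reflects isomorphisms, $rh$ is invertible. So $h$ is a monomorphism, and $hg=h$ implies $g=1$, as claimed.

It follows that $H_i(N;\Z)\cong H_i(Z_\bullet/N;\Z)$ is a direct summand of $H_i(P_\bullet(x)_N)$. By~\eqref{eq:coinv}, $N$ is $n$-acyclic.
\end{proof}

The modules $B$ and $I_u$ in the second half of the proof are small. So when the comparison fails, it already fails for small abelian groups.

For many $\infty$-categories of interest, the isotropy groups can be listed without reference to $U$.

\begin{pro}\label{pro:EI}
Suppose that every endomorphism in $\C$ is an equivalence. The isotropy groups of $\C$ are exactly the subgroups $N\le G_f$ which are normal in $\Aut_{D_c}(f)$, for $f:e\to c$ in $\C$.
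\end{pro}

\begin{proof}
Every isotropy group has this form. Conversely, given such an $N$, put $\Gamma=\Aut_{D_c}(f)=D_c(f,f)$. Let $T(z)$ be the set of $\Gamma$-equivariant maps $D_c(f,z)\to\Gamma/N$. This defines a small set $T$ over $y(c)$ with $T(f)\cong\Gamma/N$. Let $q:y(c)\to\iSet$ classify it. Since $T$ is pulled back along $q$, the group $N_q(f)$ acts trivially on $T(f)$, and so $N_q(f)\le N$.

An element of $N$ is represented by a loop $\ell$ at $f$ in $\Map(e,c)$. The loop $q(\ell)$ is an automorphism of the presheaf $h\mapsto T(fh)$ on $D_e$. If $h$ is not an equivalence, then our hypothesis implies that there is no morphism $f\to fh$, so $T(fh)$ is a point. The remaining objects of $D_e$ are isomorphic to $\mathrm{id}_e$, where the automorphism is the action of $\ell$ on $\Gamma/N$, which is trivial. So $q(\ell)$ is the trivial loop, and $N\le N_q(f)$.
\end{proof}

\subsection{Examples}\label{ssec:examples}
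Our first family of examples separates the conditions considered above.

\begin{exa}\label{exa:two}
Let $K$ be a connected space with fundamental group $\pi$. Let $\C_K$ have two objects $e$ and $c$, with contractible endomorphism spaces, $\Map(e,c)=K$ and $\Map(c,e)=\emptyset$. For every $K$, the sets in $\Psh(\C_K)$ form the Sierpi\'nski topos. The category $D_c$ is obtained from the one-object groupoid $B\pi$ by adding a terminal object, and $G_f=\pi$ for $f:e\to c$. By Proposition~\ref{pro:EI}, the isotropy groups are the normal subgroups of $\pi$.
\begin{enumerate}[(i)]
\item Let $K=S^2$. Then sets cover families, so Corollary~\ref{cor:comparison} applies. However, $\Psh(\C_K)$ is not a slice of an $\infty$-topos $\mathcal Y$ in which sets cover. If it were, then the objects of $\mathcal Y$ underlying $y(e)$ and $y(c)$ would be retracts of sets, since their covers split. The map $y(e)\to y(c)$ would then be $0$-truncated. But its value at $e$ is $1\to S^2$, which is not.
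\item Let $\pi$ be Thompson's group $V$, which is simple~\cite{Hig74} and has trivial integral homology in positive degrees~\cite{SW19}. Then Ext is sheaf Ext in all degrees over every object, although every condition of Theorem~\ref{thm:main} fails.
\item Let $\pi=A_5$, a simple group with $H_1=0$ and $H_2=\Z/2$. Then Ext is sheaf Ext in degree one over every object, but the corresponding statement in degree two is false.
\item Let $B=\Z[y(e)]$, noting that $y(e)$ is subterminal. Over $y(c)$, this is the extension by zero of the trivial $\pi$-module $\Z$. So $\iExt^n_\Z(B,\Z)(c)\cong H^n(\pi;\Z)$ by Theorem~\ref{thm:small}. Sheaf Ext does not depend on $K$, and taking $K$ contractible shows that its value at $c$ is zero for $n>0$. Thus for $K=S^1$ the comparison fails in degree one, without passing to a slice.
\end{enumerate}
\end{exa}

\begin{exa}\label{exa:lie}
Let $G$ be a compact Lie group, and let $\X$ be the $\infty$-topos of $G$-spaces, that is, presheaves on the orbit $\infty$-category of $G$. The following are equivalent:
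\begin{enumerate}[(i)]
\item $G$ is finite;
\item Ext is sheaf Ext in all degrees over every object;
\item Ext is sheaf Ext in degree one over every object;
\item the proposition ``every abelian group merely embeds in an injective abelian group'' holds in $\X$.
\end{enumerate}
In particular, the proposition in (iv) is not provable in HoTT. Its unprovability in ZF is due to Blass~\cite{Bla79}.
\end{exa}

\begin{proof}
If $G$ is finite, then the orbit category is a $1$-category, so sets cover families. Corollaries~\ref{cor:comparison} and~\ref{cor:enough} give (ii), (iii) and (iv).

If $G$ is infinite, then its identity component contains a circle, and hence a subgroup $H$ of order two. For the projection $f:G/1\to G/H$ we have
\[ G_f\cong\coker\big(\pi_1(G)\to\pi_1(G/H)\big)\cong\Z/2 . \]
This group is not $1$-acyclic, so (ii) and (iii) fail by Theorem~\ref{thm:presheaf}. By Proposition~\ref{pro:psh-cover}, sets do not cover families in $\X$. The terminal object $G/G$ is representable, so any cover $U\to1$ has a section, which exhibits $\X$ as a slice of $\X/U$. Hence sets do not cover families in $\X/U$ either, and (iv) fails by Corollary~\ref{cor:enough}.
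\end{proof}

\end{document}
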